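# Bóna's conjecture on $t$-stack-sortable permutations is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bóna conjectured in 2002 that the descent polynomial of the $t$-stack-sortable permutations of $[n]$ has only real zeros. We disprove this. For every sufficiently large $t$ there are infinitely many $n$ for which a positive proportion of the zeros are non-real. Real-rootedness also fails for the peak polynomial.

## 1. Introduction

Do the descent and peak polynomials of a class of permutations defined by a sorting procedure have only real zeros? Alexandersson and Nabawanda [1] proved that they do for run-sorting, and Alexandersson [2] later proved their stability conjecture for peak values. The best-known open instance of the question concerns West's stack-sorting map. It is defined by $s(LmR)=s(L)s(R)m$, where $m$ is the largest letter. Put
$$W_{n,t}(x)=\sum_{\pi\in S_n:\ s^t(\pi)=12\cdots n}x^{\operatorname{des}\pi}.$$

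Bóna [3] proved that $W_{n,t}$ is symmetric and unimodal, and conjectured that it is always real-rooted. The conjecture is known in these cases:

- $t=1$ and $t\ge n-1$, which give the Narayana and Eulerian polynomials;
- $t=2$ and $t=n-2$, by Brändén [4] (see also [11]);
- $t=n-3$, by Ma [9].

Brändén [5] also proved $\gamma$-nonnegativity for all $t$. Defant [7] proved log-concavity for single fibres $s^{-1}(\pi)$ and reports that their descent polynomials need not be real-rooted. That does not decide Bóna's conjecture, which concerns particular unions of fibres.

**Theorem 1.** There is $t_0$ such that, for every $t\ge t_0$,
$$\limsup_{n\to\infty}\frac1n\,\#\{\text{non-real zeros of }W_{n,t}\}>0,$$
where zeros are counted with multiplicity.

The peak polynomial $P_{n,t}$ of the same permutations satisfies $W_{n,t}(x)=\left(\frac{1+x}2\right)^{n-1}P_{n,t}\left(\frac{4x}{(1+x)^2}\right)$ by [5]. So it too has non-real zeros for infinitely many $n$. We do not compute $t_0$, and we do not settle the case $t=3$ or the log-concavity of $W_{n,t}$.

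**Idea of the proof.** Weight sortable permutations by $x^{\operatorname{des}}$, with $x$ near $(j/(j+1))^t$. A typical one is a long chain of "rows", each having about $t$ letters and $j$ or $j+1$ runs. Rows with more runs tend to have more letters. Summing over local rearrangements of the rows continues the generating function beyond its disc of convergence. Because of the correlation between runs and letters, real-rootedness would give a different continuation. By an argument of Hartogs type, the two together would remove a singularity that Pringsheim's theorem requires.

**Conventions.** We fix a large integer $j$, then take $t$ sufficiently large in terms of $j$. Put
$$\varepsilon=j^{-4},\quad \delta=j^{-20},\quad \ell=\log j,\quad R=\lceil\log^2j\rceil,\quad h=\lfloor t/2\rfloor,\quad d=\lfloor t^{1/3}\rfloor,\quad \Lambda=\lceil t^{1.01}\rceil .$$
The positive constants $c,C$, and those in $O(\cdot)$, are absolute. The constants $c_j,C_j$ depend only on $j$. A term $o_t(1)$ tends to zero as $t\to\infty$ for fixed $j$. Unless stated otherwise, $o(\cdot)$ refers to $t\to\infty$ followed by $j\to\infty$. Thus $o_t(1)$ and $j^Ce^{-cR}$ are both $o(\varepsilon^2)$.

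Runs are maximal increasing factors. We study
$$F(z,x)=\sum_{n\ge1}xW_{n,t}(x)z^n=\sum_{\pi\text{ sortable}}x^{\operatorname{runs}\pi}z^{|\pi|}.$$

## 2. Stacks and blocks

Place $t$ stacks in series. To *read* a letter, send it to stack 1. A letter arriving at stack $r$ first expels the smaller letters there, one at a time. Each expelled letter goes to stack $r+1$ and is fully processed before the next. Letters expelled from stack $t$ are *output*. Reading $\pi$ followed by $t$ increasing larger letters outputs $s^t(\pi)$. The following facts are immediate from these rules.

- **(M1)** The motion of a letter does not depend on smaller letters.
- **(M2)** If $a$ is read before $a'$ and $a<a'$, then $a$ is in a later stack than $a'$ or has been output.
- **(M3)** A letter being output is the smallest in the machine.

A *minimum* of $\pi$ means a right-to-left minimum. The *floor* is the smallest unread letter. In the *erasing process*, before each reading we erase, in increasing order, all letters in the machine below the floor. At the end we erase everything. A minimum moves no other letter and is erased immediately. By (M1) and (M3), **$\pi$ is $t$-stack-sortable if and only if the erasing process outputs nothing.**

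A word *fits* if reading it, without erasing, outputs nothing. The *label* of a letter is then the stack in which it ends. Labels correspond to the columns of J. Zhang's stack-sorting tableaux [10]. We need a description of them that tracks descents.

A *1-block* is the label word $1$. An *$(r+1)$-block* is a concatenation of one or more $r$-blocks, with the label $r+1$ inserted before some letter of the last one. A label word is *admissible* if it is a concatenation of blocks of weakly decreasing levels, all at most $t$. We regard its $r$-blocks as including any larger labels inserted in them. They cover an initial segment, and the rest is the *$r$-remainder*.

Admissibility can be tested from left to right with a set $A$, initially empty. A label $r\ge2$ must be absent from $A$, and is added to it. A label 1 removes the longest interval $\{2,\dots,m\}\subseteq A$, where $m\ge1$, and ends blocks of levels $1,\dots,m$. At the end $A$ must be empty. In particular, a suffix of an admissible word becomes admissible, with the same block ends, when we prefix the current set $A$ in decreasing order.

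**Lemma 2.** A word fits with prescribed labels if and only if the label word is admissible and:

(i) letters with equal labels decrease;

(ii) each letter of label $r+1$ is smaller than the letter of label $r$ in its $r$-block.

In that case:

(a) descents occur exactly where the label weakly increases;

(b) the letter of label $r$ in an $r$-block reaches stack $r$ when the last letter of the block is read;

(c) at most $t$ letters of any prefix change stack after that prefix has been read.

*Proof.* The letters that stay in a stack are the right-to-left maxima of its input. We claim that the input to stack $r$ arrives grouped by $r$-blocks, and that the largest letter of each group arrives last, at the end of its block. This holds for $r=1$. If it holds for $r$, the largest of the other letters in a group leaves stack $r$ last, also at the end of the block. Hence at most one letter per group stays in stack $r+1$. Cutting after the groups that contain such a letter gives the $(r+1)$-blocks and proves the claim for $r+1$. This gives necessity and (b).

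Conversely, (i) and (ii) imply that a letter of label $r$ exceeds all letters of larger label in its own and later $r$-blocks. The same induction then identifies the prescribed labels with the true ones. These inequalities also give (a). By (b), a letter of the prefix that later moves to its final stack $r$ lies in the unique $r$-block straddling the end of the prefix. This gives (c). ∎

The *shape* $\tau$ of a $t$-block is the plane tree whose nodes at level $r$ are its $r$-blocks. Let $N_r$ be their number, so $N_1\ge\dots\ge N_t=1$. Conditions (i) and (ii) depend only on shapes: values decrease along each level, and each node is smaller than its last child. Let $G_\tau(x)=\sum x^{\text{runs}}$, summed over the blocks of shape $\tau$.

Following the method of barred permutations [8], a *barred block* has any number of bars before each letter, and at least one at the start of each run. Its *type* is its number of bars. Barred blocks of shape $\tau$ have generating function $G_\tau(x)/(1-x)^{|\tau|}$. To build a barred $(r+1)$-block, one inserts $r+1$ directly after a bar of the last $r$-block. So, for positive weights $w_r$, the sum $S_r(X)$ of $X^{\text{type}}\prod_i w_i^{-N_i}$ over barred $r$-blocks satisfies
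$$S_1=\frac{X}{w_1(1-X)},\qquad S_{r+1}=\frac{X\partial_XS_r}{w_{r+1}(1-S_r)}=\frac{X\partial_X\bigl(-\log(1-S_r)\bigr)}{w_{r+1}}.\tag{1}$$

## 3. A probability measure on shapes

Call the $h$-blocks *rows*. For a shape put
$$\rho=N_h,\qquad V=|\tau|-t\rho,\qquad D=\sum_r|N_r-\rho|.$$
For $r\ge h$, let $S^0_r$ be the part of $S_r$ in which all rows have type $j$, and let $\chi_r$ be its one-row term. The series $S_r^0$ obey the recursion in (1), and $\chi_{r+1}=(j/w_{r+1})\chi_r$.

**Lemma 3.** (a) If $w_1\cdots w_r\ge c((j+1)/3)^r$ for $r\le h$, then
$$1\le w_1\cdots w_h\,J^{1-h}[X^J]S_h\le C\qquad(1\le J\le j+1).$$

(b) If $w_r\le0.4j$ for $r>h$, then $S_r^0\le2\chi_r$ whenever $\chi_r\le1/50$.

*Proof.* (a) The numbers $w_1\cdots w_rJ^{1-r}[X^J]S_r$ start at 1 and increase with $r$. Let $q_r(J)$ be their maximum over types at most $J$. There are at most $J^{m-1}/(m-1)!$ compositions of $J$ into $m$ parts. In each, the product of the parts is at most $(J/m)^m$, and all parts but one are at most $J/2$. Since $m^m\ge4^{m-1}$, expanding the logarithm in (1) gives
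$$q_{r+1}(J)\le q_r(J)\exp\bigl(C(3/4)^r(J/j)\,q_r(J/2)\bigr).$$
Hence $q_h(J)\le\exp(C(J/j)q_h(J/2))$. Induction gives $q_h(J)\le2$ for $J\le cj$. A bounded number of doublings reaches $j+1$.

(b) Write $S_r^0=\chi_r+B_r(\chi_r)$. Passing from the variable $\chi_r$ to $\chi_{r+1}$ in (1) multiplies the coefficient of degree $m\ge2$ by $m(w_{r+1}/j)^{m-1}\le0.8$. Thus
$$B_{r+1}(\chi)\le0.8\bigl(-\log(1-\chi-B_r(\chi))-\chi\bigr).$$
Since $B_h=0$, induction gives $B_r(\chi)\le\chi$ for $\chi\le1/50$. ∎

Put
$$x_*=\Bigl(\frac j{j+1}\Bigr)^t,\qquad v_*=(j^{t-1}x_*^j)^{1/t}=(1+o(1))\,j/e .$$
Let $w=v$ minimize $\sum w_r$ subject to $S_t^0(x_*)\le1$, and put $\mu=\sum v_r$. The unbranched shape contributes $v_*^t/\prod w_r$, so a minimum exists by compactness. At the minimum the constraint is an equality. The contributions of the shapes therefore form a probability measure $\mathbf P$, with expectation $\mathbf E$.

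Let $\xi^{j\rho}m_\tau(\xi)$ be the weight, at $w=v$ and $X=x_*\xi$, of the barred blocks of shape $\tau$ whose rows have type $j$ or $j+1$. Then $m_\tau$ is a polynomial with nonnegative coefficients, and $m_\tau(0)=\mathbf P(\tau)$.

**Lemma 4.** We have
$$v_r=v_t\,\mathbf EN_r,\qquad \sum_r|\log(v_r/v_*)|\le C,\qquad \sum_\tau m_\tau(c)\,e^{c(\rho+D)}\le C .$$

*Proof.* By (1), $S^0_t(x_*)$ is analytic in $w$ near $v$. The first identity is the Lagrange condition. In particular $v_r$ is nonincreasing.

Define the *$(\alpha,\alpha')$-tilt* by multiplying $w_r$ by $e^{-\alpha}$ for $r\le h$ and by $e^\alpha$ for $r>h$, and taking $X=x_*e^{\alpha'/j}$. It multiplies the weight of a shape by $e^{\alpha D+(\alpha'-\alpha(t-2h))\rho}$.

Apply Lemma 3 to the $(0.01,0.01)$-tilt of the constant weights $v'=v_*(1+C_1/t)$. For a large absolute $C_1$ we get
$$\mathbf E\Bigl[e^{0.01D}\prod_r(v_r/v')^{N_r}\Bigr]\le1.\tag{2}$$
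So these constant weights are feasible, and $\mu\le v_*(t+C_1)$. Also $\prod v_r\ge v_*^t$, so $\mu\ge tv_*$ and
$$\sum_r\bigl(v_r/v_*-1-\log(v_r/v_*)\bigr)\le C_1.$$
Hence $c\le v_r/v_*\le C$. Jensen's inequality in (2) gives
$$0.01\,\mathbf ED\le\sum_r\frac{v_r}{v_t}\log\frac{v'}{v_r}\le\frac{tv'-\mu}{v_t}\le C .$$
Therefore $\sum|v_r-v_h|=v_t\mathbf ED\le Cv_*$ and $v_h=v_*(1+O(1/t))$. This proves the second assertion.

Let $s_r(\alpha,\alpha')$ be $S_r^0$ at the tilt of $v$. For $|\alpha|,|\alpha'|\le0.01$ we have $\chi_r\le C(0.4)^{t-r}$. By Lemma 3, $s_{t-r_0}\le1/25$ on this box for some absolute $r_0$. Moreover
$$s_{r+1}=\frac{je^{-\alpha}}{v_{r+1}}\,\frac{\partial_{\alpha'}s_r}{1-s_r}.$$
At the origin $s_{r+1}\le1$, so $s_r\le0.4$ for $r<t$. Each $s_r$ is convex, so a bound on a neighbourhood of the origin bounds its gradient on a smaller one. The recursion then bounds $s_{r+1}$ on a still smaller neighbourhood. After $r_0$ steps we obtain $\mathbf Ee^{c(\rho+D)}\le C$.

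Finally, raise the type of one row from $j$ to $j+1$. By Lemma 3(a), this multiplies the sum over its internal structure by at most $Cx_*\xi(1+1/j)^h$, also after a small tilt. At each higher level it multiplies the number of insertions by at most $1+1/j$. So allowing type $j+1$ costs at most $(1+C\xi)^\rho$. ∎

Call a shape *regular* if $\rho+D\le R$. Regular shapes have $\mathbf P(\tau)\ge c_j$.

**Lemma 5.** For regular $\tau$ and complex $|\xi|\le6j\varepsilon$,
$$m_\tau(\xi)=\mathbf P(\tau)\exp\bigl(a_1\xi+a_2\xi^2+O(R^3|\xi|^3)\bigr),$$
where $a_1=\rho+(V-\rho)/j+O(R^3/j^2)$ and $a_2=O(R^2)$ are real.

*Proof.* We have $N_r=\rho$ for $R+1\le r\le t-R$. Suppose row $i$ has $n_i+1\le2R+1$ nodes up to level $R+1$. The number of barred versions of this part with $J$ bars is a nonnegative combination of the numbers $\binom{J-k+n_i}{n_i}$, $1\le k\le n_i+1$. Each higher node contributes a factor equal to the type of its last child. Raising the type of row $i$ therefore multiplies the weight by $\xi\omega_i$, where
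$$\omega_i=\Bigl(1+\frac{n_i}j+O\Bigl(\frac{R^2}{j^2}\Bigr)\Bigr)\Bigl(1+\frac1j\Bigr)^{-t}\prod\Bigl(1+\frac1{jm}\Bigr).$$
The product is over the higher nodes whose last child lies on a root-to-leaf path through row $i$, and $jm$ is the type of that child. All but $O(R)$ factors cancel. Each higher node occurs for exactly $m$ rows, so
$$a_1=\sum_i\omega_i=\rho+(V-\rho)/j+O(R^3/j^2).$$
In the same way, raising $k$ rows gives a factor $\xi^k(1+O(R^2/j))$. The remaining claims follow. ∎

Set $a_1=a_2=0$ on irregular shapes.

Given $\tau$, let $Y_r$ be independent sums of $N_r$ standard exponential variables. Put
$$\bar n=\mathbf EN/\mathbf E\rho,\qquad M=N-\rho\bar n,\qquad \tilde Y=Y-\rho\bar n,\qquad \tilde V=V-\rho\,\mathbf EV/\mathbf E\rho .$$
Note that $\|M\|_1\le C(\rho+D)$. Choose $\kappa\in\mathbb R^t$ to minimize $\mathbf EU^2$, where $U=\tilde V-\kappa\cdot\tilde Y$. Put $U_0=\tilde V-\kappa\cdot M$. The normal equations give
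$$\mathbf E[U_0M_r]=\kappa_r\mathbf EN_r,\qquad \mathbf EU^2=\mathbf EU_0^2+\sum_r\kappa_r^2\,\mathbf EN_r=\mathbf E[U_0\tilde V].\tag{3}$$
Since $\mathbf EU_0^2\le\mathbf E\tilde V^2$, we get $\|\kappa\|_1\le C$. Also $\kappa_h=0$, because $M_h=0$.

Define $\sigma^2=\mathbf EU^2/\mathbf E\rho$. Then $c\le\sigma^2\le C$. Indeed, (3) gives $\mathbf E\tilde V^2\le C\,\mathbf EU^2$. The unbranched shape and the shape consisting of two paths joined at the root both have probability at least $c$. They have $(\rho,V)=(1,0)$ and $(2,-1)$, so $\mathbf E\tilde V^2\ge c$.

## 4. The main estimate, and the proof of Theorem 1

Use the coordinates
$$x=x_*\xi,\qquad \xi=e^L,\qquad z=e^\zeta/\mu,\qquad b=t\zeta+jL,\qquad \gamma=\zeta+\xi/j,$$
in the range $|b|<3$, $|L|<4\varepsilon t/j$, $|\xi|<6j\varepsilon$. Here $\zeta$ and $\gamma$ are $O(\varepsilon)$. Define the real quadratic polynomial
$$\Phi(\zeta,\xi)=\frac{1+\zeta}{v_h}+\frac{\mathbf E[\zeta V+a_1\xi+a_2\xi^2]}{\mathbf E\rho}+\frac{\sigma^2}2\Bigl(\zeta+\frac\xi j\Bigr)^2,$$
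and put $\Psi(L)=\Phi(-jL/t,e^L)$. Thus $\Psi(L)=\Phi(\zeta,\xi)+o_t(1)$.

**Proposition 6.** There is a positive $\Delta=\Delta(j)=o(\varepsilon^2)$ such that the following hold in this range.

(A) The series $F$ converges absolutely for $\operatorname{Re}b<-1/2$. It continues holomorphically in $(b,L)$ to the region $\operatorname{Re}(b+\Psi(L))<-\Delta$.

(B) The series $F$ diverges when $b,L$ are real and $b+\Psi(L)>\Delta$.

This is proved in Sections 5–7.

*Proof of Theorem 1.* Suppose that the number of non-real zeros of $W_{n,t}$, divided by $n$, tends to zero.

**Step 1: positive $x$.** Direct sums give $W_{m+n,t}(x)\ge W_{m,t}(x)W_{n,t}(x)$. Hence
$$f(\xi)=\lim_n\frac tn\log W_{n,t}(x_*\xi)-t\log\mu$$
exists, locally uniformly by convexity in $L$. Proposition 6 and Pringsheim's theorem give $|f-jL-\Psi(L)|\le\Delta$. In particular,
$$f(\xi)=j\log\xi+\Phi(0,\xi)+o(\varepsilon^2)\qquad(e^{-\sqrt t}\le\xi\le5j\varepsilon).\tag{4}$$

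**Step 2: complex $x$.** Factor $W_{n,t}(x_*\xi)=A_n(\xi)B_n(\xi)$. Here $B_n$ carries the non-real zeros, is positive on $\mathbb R$, and has maximum modulus 1 on the unit disc. By the Bernstein–Walsh inequality, each fixed subinterval of $(0,1)$ contains points, depending on $n$, at which $n^{-1}\log B_n\to0$. At those points, for large $n$, the function
$$g_n=\frac tn\log A_n-t\log\mu$$
also satisfies (4).

Let $\mathcal N_n(u)$ be $t/n$ times the number of zeros of $A_n$ in $[-u,0]$. Convexity and (4) give $\xi g_n'(\xi)\ge j-o_t(1)$ at $\xi=e^{-\sqrt t/2}$. Since $\xi g_n'(\xi)\le\mathcal N_n(1/t)+t^2\xi$, we obtain
$$\mathcal N_n(u)\ge j-o_t(1)\qquad(u\ge1/t).\tag{5}$$
The third divided difference of $g_n(\xi)-j\log\xi-\Phi(0,\xi)$ at $\xi_1,\dots,\xi_4$ equals
$$\int_0^\infty\frac{\mathcal N_n(u)-j}{\prod_i(u+\xi_i)}\,du .$$
Choose four real points in $[j\varepsilon,5j\varepsilon]$, separated by at least $j\varepsilon/2$, at which $g_n$ satisfies (4). The integral is then $o(\varepsilon^2)(j\varepsilon)^{-3}$. By (5), so is the integral of the absolute value.

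Now replace $\xi_4$ by any $\xi$ with $|\xi|=j\varepsilon$ and $\operatorname{Re}\xi\ge0$. The modulus of the integrand changes by a bounded factor. Newton's interpolation formula shows that $g_n$ satisfies (4) at $\xi$ too. Since $|B_n(\xi)|\le1$, we conclude:
$$F\text{ converges absolutely if }\ |\xi|=j\varepsilon,\quad \operatorname{Re}\xi\ge0,\quad \operatorname{Re}(b+\Phi(0,\xi))<-o(\varepsilon^2).\tag{6}$$

**Step 3: the contradiction.** Consider the square
$$\log(j\varepsilon)-2\varepsilon t/j\le\operatorname{Re}L\le\log(j\varepsilon),\qquad|\operatorname{Im}L|\le\varepsilon t/j .$$
Put $\omega=b+\Psi(L)$, and expand $F=\sum_kF_k(L)(\omega+1)^k$. By (A), the $F_k$ are holomorphic near the square, and $|F_k|(1-2\Delta)^k$ is uniformly bounded on it.

On the right side of the square, put $\psi=-j\operatorname{Im}L/t$. Then
$$\operatorname{Re}\bigl(\Psi(L)-\Phi(0,\xi)\bigr)=-\sigma^2\bigl(\psi^2/2+\psi\operatorname{Im}\xi/j\bigr)+o_t(1).$$
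Let $\mathcal E$ be the part of that side where $\varepsilon/4\le\psi\le\varepsilon/2$ and $-\pi/2\le\arg\xi\le-\pi/6$. On $\mathcal E$ the displayed quantity is at least $c\varepsilon^2$. By (6), the radius of convergence in $\omega+1$ is at least $1+c\varepsilon^2$ there.

For large $t$, the set $\mathcal E$ occupies a fixed fraction of the middle half of the side. Its harmonic measure from the centre $L_0$ is therefore at least $c$. Subharmonicity of $\log|F_k|$ and Fatou's lemma give
$$\limsup_k\frac1k\log|F_k(L_0)|\le O(\Delta)-c\varepsilon^2.$$
So at the real point $L_0$ the radius exceeds $1+2\Delta$. By Pringsheim's theorem, the original series converges at $\omega=2\Delta$. This contradicts (B). ∎

## 5. Proof of Proposition 6(B)

From now on letters are real numbers. We use
$$F=\int_0^\infty e^{-T}\sum_{n\ge1}z^n\int_{\pi\in(0,T)^n\text{ sortable}}x^{\operatorname{runs}\pi}\,d\pi\,dT .\tag{7}$$
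By monotonicity in $z$, we may assume $0\le b+\Phi\le\varepsilon^2$.

Let $Q$ be the probability measure on regular shapes proportional to $(1+\gamma U_0)\mathbf P$. Put $n_r=\mathbf E_QN_r$, $a=\mathbf E_Q\rho/\mathbf E\rho$ and $T_1=a\mu/v_t$.

Sample $m$ shapes independently from $Q$, and fix a small $\vartheta>0$. Choose the letters of label $r$ uniformly, in decreasing order, from a subinterval of $(0,mT_1)$ of length $(1-t\vartheta)mT_1$. Let the interval for $r+1$ be that for $r$ shifted down by $\vartheta mT_1$. By the law of large numbers, (ii) holds with probability tending to 1 as $m\to\infty$. The word then fits. Appending any increasing word that starts below all its letters gives a sortable word.

Letting $m\to\infty$ and then $\vartheta\to0$, we see that (7) diverges if
$$I:=\mathbf E_Q\log\frac{G_\tau(x)}{Q(\tau)}+\sum_rn_r\Bigl(1+\log\frac{zT_1}{n_r}\Bigr)+zT_1-T_1>0 .$$
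We have $G_\tau(x)\prod v_r^{-N_r}\ge(1-o_t(1))\xi^{j\rho}m_\tau(\xi)$. By Lemma 5, up to an error $o(\varepsilon^2)$,
$$I\ge\mathbf E_Q\Bigl[b\rho+\zeta V+a_1\xi+a_2\xi^2+\frac{\rho e^\zeta}{v_h}\Bigr]-\mathbf E_Q\log\frac Q{\mathbf P}-\sum_r\Bigl(n_r\log\frac{n_r}{a\mathbf EN_r}-n_r+a\mathbf EN_r\Bigr).$$
By (3), $n_r-a\mathbf EN_r=\mathbf E_QM_r=\gamma\kappa_r\mathbf EN_r$, with errors of total size $O(e^{-cR})$. Up to $o(\varepsilon^2)$, the three terms on the right are therefore
$$(b+\Phi-\sigma^2\gamma^2/2)\,\mathbf E\rho+\gamma^2\mathbf E[U_0\tilde V],\qquad-\tfrac12\gamma^2\mathbf EU_0^2,\qquad-\tfrac12\gamma^2\sum_r\kappa_r^2\mathbf EN_r .$$
By (3) their sum is $(b+\Phi)\mathbf E\rho$. This proves (B). ∎

## 6. Cancellation within a stretch

For (A), assume $\operatorname{Re}(b+\Phi)\le0$. Define rates and weights by
$$k_r=\kappa_r\operatorname{Re}\gamma-\theta/t,\qquad\lambda_r=(1+k_r)v_r/\mu,\qquad w_r=\lambda_r/|z|,$$
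where $\theta$ is chosen so that
$$\sum_r\lambda_r+(1+3\delta)|z|=1,\qquad\text{equivalently}\qquad k\cdot\bar n=-(1+3\delta)|e^\zeta|/v_h .\tag{8}$$
Then $\theta$ and $\|k\|_1$ are $O(1/j)$. From now on $S_r$ uses these weights.

Call a barred block *exceptional* if it has a row of type other than $j$ or $j+1$. At $X=|x|$, the non-exceptional blocks of shape $\tau$ have weight
$$m_\tau(|\xi|)\exp\bigl(\rho\operatorname{Re}b+O((\rho+D)/j)\bigr).\tag{9}$$

**Lemma 7.** The following hold, also if every $w_r$ is divided by $1+t^{-2}$.

(a) $S_r(|x|e^{(t-r)/(2j)})\le1/2$ for $r\le t-d$.

(b) At $X=|x|(1+c/j)$, we have $S_t\le C$, and $S_r\le1-c_j$ for $r<t$.

(c) At this $X$, exceptional blocks contribute $o_t(1)$ to $S_t$, and irregular shapes contribute $O(e^{-cR})$.

*Proof.* Put $y=|x|^{1/t}$ and $w_*=jy^j$. Our range of $L$ gives $Jy^J\le w_*$ for all positive integers $J$, and $Jy^J\le(1-c_j)w_*$ for $J\ne j,j+1$. Lemma 4 gives $\sum|\log(w_r/w_*)|\le C_j$. Set
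$$X_r=t^{-3}\prod_{i\le r}y\min(1,w_i/w_*).$$
By (1), $S_{r+1}(X_{r+1})\le-\log(1-S_r(X_r))$. Hence $S_r(X_r)\le2t^{-3}$ for all $r$. Since $X_r\ge c_jt^{-3}|x|y^{r-t}$, this proves (a).

For $r\ge h$, split the exceptional part of $S_r(X_r)$ into $E_r'$, of total type at most $j+1$, and $E_r''$, of larger type. Lemma 3(a) gives $E_h'\le e^{-c_jt}$. By (1),
$$E'_{r+1}\le(1+3t^{-3})E'_r,\qquad E''_{r+1}\le(1-c_j)(E_r'+E_r'').$$
So the exceptional part of $S_{t-d}(2|x|)$ is at most $e^{-c_jt}$.

By (9) and Lemma 4, the non-exceptional part of $S_t$ is at most $C$ at $X=|x|(1+2c/j)$, and irregular shapes contribute $O(e^{-cR})$ to it. The inequality $S_{r+1}\ge S_r/(w_{r+1}(1-S_r))$ also holds for the non-exceptional parts. It bounds them by $1-c_j$ for $h\le r<t$.

During the last $d$ steps of (1), lower $X$ evenly to $|x|(1+c/j)$. Each step multiplies the exceptional part by at most $C_jd$, as long as that part is small. Since $(C_jd)^de^{-c_jt}=o_t(1)$, we obtain (b) and (c). ∎

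A *stretch* is a sequence of $m\ge0$ consecutive $t$-blocks with values. Let $p(m)$ be the law of a Poisson variable whose mean $\nu$ is uniform on $[\ell,2\ell]$. Give a stretch the weight $p(m)x^{\text{runs}}z^{\text{letters}}$.

Let $u_r$ be the top of stack $r$ before a nonempty stretch, and $u_r'$ the top after it. Fix the total number $\rho$ of rows and the scaled lengths $Y_r=(u_r-u_r')v_r/\mu$. Sum over all label words and integrate the remaining values, imposing (i) but not (ii). Let $\Omega$ be the total absolute weight. Call a stretch *good* if $m\le R$ and all its shapes are regular. Define $\varphi(\rho,Y)$ by
$$\varphi\,\Omega=|\text{total weight of the good stretches}|+\text{absolute weight of the others}.$$
Put $\varphi=1$ for the empty stretch. Finally, let
$$\Theta=\sum_{\text{label words of stretches}}p(m)\,\bigl((1+\delta)|x|\bigr)^{\text{runs}}\prod_r\Bigl(\frac{1+t^{-2}}{w_r}\Bigr)^{N_r}\,\bar\varphi .$$
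Here $\bar\varphi$ is the mean of $\varphi$ when the lengths $u_r-u_r'$ are independent sums of $N_r$ exponential variables of rate $\lambda_r$.

**Lemma 8.** (a) We have $1-j^{-2}\le\varphi\le1$. The total weight of the stretches that also satisfy (ii) has modulus at most $\varphi\,\Omega$.

(b) For a suitable $\Delta=o(\varepsilon^2)$, we have $\Theta\le1-c_j$ whenever $\operatorname{Re}(b+\Psi)<-\Delta$.

*Proof.* (a) By Lemma 7(c), for regular $\tau$,
$$G_\tau(x)\prod_r(z\mu/v_r)^{N_r}=e^{b\rho+\zeta V}m_\tau(\xi)(1+o_t(1)).\tag{10}$$
The corresponding identity holds at $|x|,|z|$. By Lemma 5, the weight of a good sequence of shapes is its absolute weight times $e^{i\rho\operatorname{Im}b}(1+O(R^2j^{-3}))$. This bounds $\varphi$. These weights make pairwise acute angles, so discarding some of them cannot increase the modulus of their sum. Condition (ii) depends only on shapes and values, so it is such a discarding.

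(b) The quantity $\Theta$ increases with the modulus of $e^b$ in (9) and (10). So it suffices to treat $-\varepsilon^2\le\operatorname{Re}(b+\Phi)\le0$. By Lemma 7, the stretches that are not good, and the factors $1+\delta$ and $1+t^{-2}$, change $\Theta$ by $o(\varepsilon^2)$.

Sample $m$ from $p$, and take $m$ independent copies of $(\tau,Y)$ from Section 3. Let $\mathcal F$ be generated by the totals of $\rho$ and $Y$. Relative to this law, a regular block has density
$$e^{b\rho+\zeta V-k\cdot Y}\,\frac{m_\tau(\xi)}{\mathbf P(\tau)}\,(1+o_t(1)).$$
Inside the modulus of a conditional expectation we may insert any $\mathcal F$-measurable phase. Insert $e^{-i(\operatorname{Im}\gamma)\kappa\cdot\tilde Y}$ and a suitable phase linear in $\rho$. By (8) and Lemma 5, the density of a block becomes
$$e^{\beta\rho+\gamma U+B},\qquad\beta=\operatorname{Re}(b+\Phi-\sigma^2\gamma^2/2)=O(\varepsilon^2).$$
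The error $B$, taken to be zero on irregular shapes, has mean $o(\varepsilon^2)$ and $L^4$ norm $O(\varepsilon R^3/j)$.

Let $A$ be the sum of these exponents over the blocks, and put $Z=\mathbf E[\sum_iU^{(i)}\mid\mathcal F]$. Taylor expansion and the inequality $|1+a|\le1+\operatorname{Re}a+|a|^2/2$ give
$$\Theta=\mathbf E\bigl|\mathbf E[e^A\mid\mathcal F]\bigr|+o(\varepsilon^2)\le1+\tfrac32\ell\,\mathbf E\rho\,\operatorname{Re}(b+\Phi)+\tfrac12|\gamma|^2\mathbf EZ^2+o(\ell\varepsilon^2).$$
It remains to show that $\mathbf EZ^2=o(\ell)$.

Let $f$ be a function of the totals $(\rho,Y)$ with $|f|\le1$. Given $\nu$, let $g_\nu(n)$ be its mean when the vector $n\ge0$ is added to the total of the vectors $N$ before $Y$ is sampled.

All second differences of $g_\nu$ in the directions $\mathbf 1=(1,\dots,1)$ and $e_r$, $r\ne h$, are $O(1/\ell)$. To see this, note that unbranched blocks contribute a Poisson multiple of $\mathbf 1$ with mean at least $c\ell$. A difference in direction $\mathbf 1$ acts on this Poisson law. A difference in direction $e_r$ acts on a gamma density whose shape parameter is at least that Poisson variable. For Poisson and gamma laws with parameter $n$, first and second differences have total variation $O((n+1)^{-1/2})$ and $O((n+1)^{-1})$ respectively.

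Write $\nabla_r$ for the difference in direction $e_r$. For some number $\alpha_\nu$ we thus have
$$g_\nu(N)=g_\nu(0)+\alpha_\nu\rho+\sum_{r\ne h}M_r\nabla_rg_\nu(0)+O((\rho+D)^2/\ell).$$
Taking means gives $\partial_\nu g_\nu(0)=\alpha_\nu\mathbf E\rho+O(1/\ell)$. Size-biasing the Poisson and gamma laws gives
$$\mathbf E\Bigl[f\sum_iU^{(i)}\Bigm|\nu\Bigr]=\nu\Bigl(\mathbf E[U_0g_\nu(N)]-\sum_{r\ne h}\kappa_r\mathbf E[N_r\nabla_rg_\nu(N)]\Bigr).$$
By (3), the terms in $\nabla_rg_\nu(0)$ cancel. What remains is
$$\nu\,\partial_\nu g_\nu(0)\,\mathbf E[U_0\rho]/\mathbf E\rho+O(1).$$
Its average over $\nu\in[\ell,2\ell]$ is $O(1)$, by integration by parts. Taking $f=\operatorname{sgn}Z$ gives $\mathbf E|Z|=O(1)$. Since $\mathbf EZ^4=O(\ell^2)$, Hölder's inequality gives $\mathbf EZ^2=O(\ell^{2/3})$. ∎

## 7. Proof of Proposition 6(A)

We group the terms of (7) into classes and show that the class sums are absolutely integrable.

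### 7.1 Epochs

Cut the erasing process into *epochs*. An epoch ends as soon as $\Lambda$ non-minima have been both read and erased in it. These letters are its *transients*. The last epoch has fewer. The last values erased in the non-final epochs divide $(0,T)$ into one *range* per epoch.

The *small* letters of an epoch are its minima and transients. Its *survivors* are the letters read but not erased in it. Its *old* letters are those erased in it but read earlier. An old letter carries the label it had at the start of the epoch.

The letters present at the end of an epoch form a fitting word. The survivors form a suffix of that word, from which they inherit labels and block ends. By (M1) and Lemma 2(c):

$(\ast)$ At any moment, at most $t$ of the letters still present from earlier epochs have changed stack during the current epoch.

By Lemma 2(b), when an $r$-block ends, all letters present whose values lie in the current range are in stacks beyond $r$.

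The *turn* is the first moment in the epoch at which an $h$-block ends, or the end of the epoch if there is none. It splits the range into an *early* and a *late* part, according to whether erasure precedes or follows the turn.

Let $K$ be the number of runs read in the epoch, and let $K_0$ be one plus the number begun by the turn. Let $K_1$ be the largest number of runs meeting a time interval in which no $(t-d)$-block ends. There are three restrictions.

**(R1)** At most $t$ late old letters have label at most $h$. Indeed, all of them have changed stack by the turn.

**(R2)** Call an early transient $a$ *low* if at least $d$ letters follow it in its run. Let $a_0$ be the floor when $a$ is read, and let $H$ be the union of the intervals $(a_0,a)$ over all low $a$. This is a union of at most $K_0$ intervals, one per run. At the end of the run, (M2) places $a$ and all old letters in $(a_0,a)$ beyond stack $d$. By $(\ast)$, $H$ contains at most $tK_0$ old letters of label at most $d$.

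**(R3)** A late transient *matures* when a $(t-d)$-block first ends after it is read. If it is erased before maturing, it lies in one of the $K_1$ runs ending with that of the largest minimum below it.

Mature letters occupy the last $d$ stacks. By (M2), no $d+1$ of them that are present together form an increasing subsequence. Join the maturation of each to its erasure by an arc, ordering simultaneous maturations by position. The resulting matching has no $d+1$ pairwise crossing arcs. By [6], such matchings with $n$ arcs correspond bijectively to closed walks of length $2n$ from $\varnothing$ on Young diagrams with at most $d$ columns. So $n$ mature transients have at most $(2d)^{2n}$ possible relative orders.

### 7.2 Classes

In each epoch, consider the $t$-blocks that follow the first end of a $t$-block. Cut them into stretches with independent lengths of law $p$, stopping when the next length exceeds the number of blocks left. Insert the probabilities of these cuts as weights in (7). They sum to 1.

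Call a nonempty stretch *free* if:

- no small letter is read between the end of the preceding block and the end of the stretch;
- no $u_r'$ ever moves again;
- for every $r$, between the erasures of $u_r'$ and $u_r$ no non-minimum is read and no epoch ends.

A free stretch may be replaced by any stretch satisfying (i) and (ii) with the same $\rho$ and the same $u_r'$. By Lemma 2 the replacement fits. Its other letters remain covered by the $u_r'$ and are then erased without moving. So sortability, the epochs, the other descents and the freeness of every stretch are unchanged.

These replacements define our classes. Each class sum is a product over the free stretches and is an entire function of $(z,x)$.

Call a configuration *relaxed* if its free stretches are allowed to violate (ii). By Lemma 8(a), the integral of the moduli of the class sums is at most the total absolute weight of the relaxed configurations, with a factor $\varphi$ for each free stretch.

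Restrictions (R1)–(R3) hold for relaxed configurations too. For a free stretch, $[u_r',u_r]$ cannot meet a late range when $r\le h$, or a set $H$ when $r\le d$, since $u_r'$ would then have to move. Also, no transient is present while a free stretch is read.

Call a nonempty stretch *spoiled* if it is not free or has a letter that is erased late. The number of spoiled stretches is at most the sum over epochs of
$$CtK_0+\#\{\text{late small letters}\}+\#\{\text{late old letters}\}.\tag{11}$$
To check this, take a stretch with no late letter and consider how freeness can fail.

- A small letter read inside it is late, and spoils only that stretch.
- At most $K_0$ maximal strings of non-minima begin by the turn. Each moves at most $t$ earlier letters, by Lemma 2(c). A letter from an earlier epoch that moves after the turn and is not late is still present at the end of the epoch, so $(\ast)$ applies.
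- If only the third condition fails, it first fails at the start of one of those strings or at the end of the epoch. At that moment the top of stack $r$ identifies the stretch.

### 7.3 Integrating the survivors

For each label, cut each range into its early and late pieces. For labels at most $d$, also cut at the endpoints of $H$. The *gap* of an old letter is its distance to the next old letter of the same label above it in its piece, or to the top of the piece if there is none.

Give a gap of label $r$ the rate $\lambda_r$, with three exceptions:

| Location | Labels | Rate |
|---|---|---|
| late | $r\le h$ | $\lambda_r/4$ |
| late | $r>h$ | $1.1\lambda_r$ |
| in $H$ | $r\le d$ | $(1-j^{-2})\lambda_r$ |

Lemma 4 gives $\sum_{r\le h}\lambda_r=\frac12+o_t(1)$ and $\lambda_r\ge c/t$. By (8), the factor $e^{-|\text{range}|}$ is at most $\prod e^{-\text{rate}\cdot\text{gap}}$ times
$$\exp\bigl(-(1+3\delta)|z|\,|\text{early}|-0.3\,|\text{late}|-c_j(d/t)|H|\bigr).\tag{12}$$

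Stacks are erased from the top. A configuration is therefore determined by $T$, the gaps, and the following data for each epoch:

1. the label word of the survivors, cut into stretches;
2. the changes of stack among earlier letters still present at its end;
3. the number of old letters of each label in each piece;
4. the division of the survivors into $K$ runs, some possibly containing no survivor;
5. the values of the small letters and the runs containing them.

Passing from values to gaps has Jacobian 1. Item 2 has $t^{O(t)}$ possibilities, because at most $t$ letters move, all from the tops of stacks. Item 3 consists of $O(t+dK_0)$ counts. If we charge $1+t^{-3}$ to each survivor, summing over a count costs $1+t^3$.

Insert a factor $\varphi$ for each spoiled stretch as well, evaluated at its sums of gaps after rescaling them to the rates $\lambda_r$. This costs at most $(1-j^{-2})^{-1}$ per spoiled stretch. Now integrate all gaps independently over $(0,\infty)$. We obtain $1/w_r$ for each survivor of label $r$, and $\bar\varphi$ for each stretch, up to the changes of rate.

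By $(\ast)$, (R1) and (R2), the unfavourable changes of rate cost $C^te^{O(tK_0/j^2)}$ per epoch. Each late old letter of label above $h$ gains a factor $1/1.1$, which pays for its term in (11). The total extra cost of an epoch so far is at most
$$t^{O(t)}e^{O(tK_0/j^2)}\,2^{\#\{\text{late small letters}\}}.$$
This includes a factor $1/|x|$ for a run that continues from one epoch into the next.

### 7.4 Integrating the small letters

We integrate successive increments against (12), using $|z|=O(1/t)$. The upper endpoints of the early and late parts cost $t^{O(1)}$, using the rates $\delta|z|$ and $0.3$.

*Early minima.* Use the rate $(1+\delta)|z|$. Summing over their number and their runs gives at most
$$\sum_n\binom{n+K_0-1}n(1+\delta)^{-n}\le C_j^{K_0}.$$

*Early transients.* Each has at most $K_0$ choices of run, and the remaining rate $\delta|z|$ gives a factor $C_j$. For a low transient $a$, measure the increment from the larger of $a_0$ and the preceding transient in value. This increment lies in $H$, so the factor improves to $C_j/d$. At most $dK_0$ early transients are not low. So each early transient costs $C_jK_0/d$, with an overall factor $d^{dK_0}$.

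*Late letters.* Each increment gives $O(1/t)$. Record whether the letter is a minimum, a mature transient or an immature transient. For each of the first two kinds, choose the multiset of runs, using
$$\binom{K+n}n\le(1+\delta)^{K/2}C_j^{n+1}.$$
By (R3), each late transient then costs $C_j(K_1+d^2)/t$. Each late minimum costs $C_j/t$, so the sum over their number is bounded.

For $n\le\Lambda$ we have
$$K_0^n\le(C_j\Lambda/t)^ne^{tK_0/j^2},\qquad K_1^n\le(C_j\Lambda/d)^ne^{dK_1/j^2}.$$
Every transient therefore costs at most $C_jt^{0.01-1/3}\le t^{-0.3}$. Apart from the weights of its runs, survivors and stretches, an epoch contributes at most
$$t^{O(t)}\;t^{-0.3\,\#\{\text{transients}\}}\;(1+\delta)^K\,e^{O(tK_0+dK_1)/j^2}.\tag{13}$$

### 7.5 Summing over label words

Item 4 cuts the survivors' word at its descents and at some extra places. Each extra cut has weight at most $(1+\delta)|x|e^{O(t/j^2)}\le e^{-t/(2j)}$, including its effect on (13). For $n$ survivors, the sum over extra cuts is at most $(1-e^{-t/(2j)})^{-n-1}$. Together with the earlier charge $(1+t^{-3})^n$, this is at most $2(1+t^{-2})^n$.

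Without extra cuts, $K_0$ is at most two more than the largest number of runs in an $h$-block or in the $h$-remainder. The same holds for $K_1$ at level $t-d$. Use $e^{a+a'}\le e^{2a}+e^{2a'}$. Up to a factor $C^t$, the last exponential in (13) is then bounded by a sum over the ways to *mark* one $r$-block or $r$-remainder, with $r\in\{h,t-d\}$. The marked part receives the extra weight $e^{(t-r)/(4j)}$ per run.

Complete the survivors' label word to an admissible word as in Section 2, at cost $C^t$. It then consists of at most one initial $t$-block, a sequence of stretches, some leftover $t$-blocks, and blocks of lower levels. We bound these in turn.

- The lower blocks contribute at most $\prod_{r<t}(1-S_r)^{-1}\le C_j^t$, by Lemma 7. Part (a) of that lemma covers a marked remainder.
- The initial block and the leftover blocks contribute at most $C_j$, since $S_t\le C$ and $p$ has all exponential moments.
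- A sequence of unmarked stretches contributes at most $(1-\Theta)^{-1}\le C_j$, by Lemma 8(b).
- A $t$-block containing the mark has total weight $t^{O(t)}$. Indeed, the marked series $S_r^\bullet$ starts at most $1/2$ by Lemma 7(a), and obeys
$$S_{r+1}^\bullet=w_{r+1}^{-1}X\partial_X\bigl(S_r^\bullet/(1-S_r)\bigr).$$
Lowering $X$ evenly from $|x|(1+c/j)$ to $|x|(1+\delta)$ costs at most $C_jt$ per step. The rest of its stretch contributes at most $C_j$.

Hence every non-final epoch has total weight at most
$$t^{O(t)-0.3\Lambda}<\tfrac12,$$
because $\Lambda\ge t^{1.01}$. The final epoch has weight at most $t^{O(t)}$. Summing over the number of epochs, the class sums have uniformly bounded $L^1$ norm throughout the region $\operatorname{Re}(b+\Psi)<-\Delta$. Their integral is therefore holomorphic there.

If $\operatorname{Re}b<-1/2$, then (9) and Lemmas 4 and 7 give $\Theta\le1-c_j$ even with $\varphi$ replaced by 1. The same argument then shows that (7) converges absolutely. By Fubini's theorem, the integral of the class sums equals $F$ there. This proves Proposition 6(A) and completes the proof of Theorem 1. ∎
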